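# Sample path behavior of a convex risk process approaching ruin, under a logarithmic condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lévy insurance risk process approaches ruin in much the same way under the Cramér–Lundberg and convolution equivalent conditions, because in both cases the ruin probability satisfies $\psi(u+x)/\psi(u)\to e^{-\alpha x}$. For more complicated models, usually only the rough estimate $\ln\psi(u)\sim-\alpha u$ is available. We prove that the rough estimate implies the ratio limit for every risk process that is a monotone convex functional of a Lévy process or of independent claims, subject to finite variance and a von Mises type condition on the large claims. No Markov, renewal or stationarity property of the risk process is needed. Conditional on ruin, the maximal deficit is asymptotically exponential and independent of the path seen from its maximum. Consequently, every limit law of the undershoot and overshoot has the form found in the two classical cases. The same conclusions hold for the collective risk model with an arbitrary arrival process. They follow from a dimension free inequality: whenever Chernoff's bound for such a functional has nearly the right exponent, the excess over the level is nearly exponential in total variation.

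## 1. Introduction

Models for the surplus of an insurance company often include delayed settlement, reinsurance, several lines of business or dependent claim arrivals. These features destroy the independent increments on which the detailed theory of ruin is based. This paper concerns the part of that theory which survives.

Let $R=\{R_t\}$ be the excess of claims over premium. Set
$$
M=\sup_tR_t,\qquad \psi(u)=P(M>u),\qquad P^{(u)}(\cdot)=P(\cdot\mid M>u).
$$
With $\tau(u)=\inf\{t:R_t>u\}$, the undershoot of the maximum and the overshoot are
$$
U_u=u-\sup_{t<\tau(u)}R_t,\qquad O_u=R_{\tau(u)}-u,
$$
where $\sup\varnothing=-\infty$.

When $R$ is a nonlattice Lévy process $X$, there are two well understood light tailed cases. These are the Cramér–Lundberg condition
$$
Ee^{\alpha X_1}=1,\qquad EX_1e^{\alpha X_1}<\infty, \tag{1.1}
$$
and the convolution equivalent condition
$$
Ee^{\alpha X_1}<1,\qquad X_1^+\in\mathcal S^{(\alpha)}. \tag{1.2}
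$$
Ruin is caused by many moderate claims in the first case and by one large claim in the second. In both cases [2, 14],
$$
\lim_{u\to\infty}\frac{\psi(u+x)}{\psi(u)}=e^{-\alpha x},\qquad x\in\mathbb R. \tag{1.3}
$$
Moreover, $P^{(u)}(U_u\in dy,O_u\in dx)$ converges weakly on $[0,\infty]\times[0,\infty)$ to a law of the form
$$
c_0\,\delta_{(0,0)}(dy,dx)+1_{\{x>0\}}\,\alpha e^{\alpha y}dy\,\Lambda(y+dx)+c_\infty\,\delta_\infty(dy)\,\alpha e^{-\alpha x}dx; \tag{1.4}
$$
see [5, 12, 13, 14]. Here $\Lambda$ is a multiple of the Lévy measure of the ascending ladder height process, and $c_\infty$ vanishes under (1.1) but not under (1.2).

Griffin [12] identified (1.3) as the reason for this common form. He combined it with excursion theory to describe the final segment of the path, and noted that he knew of no other general class of processes to which his approach applies.

For dependent models, the general theory provides much less, namely
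$$
\lim_{u\to\infty}u^{-1}\ln\psi(u)=-\alpha,\qquad 0<\alpha<\infty. \tag{1.5}
$$
This is known under very broad conditions. See Glynn and Whitt [10] and Nyrhinen [20], and, for queueing networks, Ganesh [9] and Lelarge [17]. Sharper results rely on the structure of a particular model and on the mechanism which causes ruin in it; an example is Foss [8], for two queues in series. Since (1.5) allows errors of size $e^{o(u)}$, it appears to say nothing about the path within a bounded distance of $u$.

We show that (1.5) implies (1.3) whenever $R$ is a convex risk process in the sense of Section 2. It also implies that the height of the path above $u$ is asymptotically independent of its shape, and that (1.4) is the only possible form of limit law. One argument covers ruin by many claims, by one claim, and by any combination of the two.

The underlying inequality, Theorem 3.2, is not specific to ruin. For sums of independent variables, exponential excess in a large deviation is a consequence of the Bahadur–Rao theorem [1]. Theorem 3.2 extends that conclusion from sums to convex functionals.

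For convex functions of a Gaussian vector, the implication from (1.5) to (1.3) can be read off from Ehrhard's inequality [6]; see Lifshits [18] for related results on Gaussian suprema. We need semiconvex functions, for which the corresponding concavity property fails [11]. We use instead the perturbation of Brownian motion along the Föllmer drift, introduced by Eldan and Lee [7] and refined by Lehec [16] to improve Markov's inequality; see also [22]. The stopped perturbation in Section 4, and the estimate (4.3) for a single function, are adapted from their work. We combine these with Stein's equation for the exponential law [4] through an integration by parts, in the spirit of [19].

The passage to non-Gaussian claims uses a hypercontractive inequality for monotone convex functions. Hypercontractivity on restricted classes of functions is familiar from Kwapień and Szulga [15], and the tensorization argument goes back to Bonami [3]. The representation of exponential variables as convex functions of Gaussian ones was used in a similar context in [11].

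The paper is organized as follows. Section 2 describes the models, and Section 3 states the results. The Gaussian case is proved in Section 4, and Section 5 shows how to condition on the small claims. The discrete and Lévy models are treated in Section 6, and arbitrary arrivals in Section 7. Section 8 derives (1.4) and gives examples. Constants denoted by $C$ may change from line to line, and $\|\cdot\|_p$ is the $L^p(P)$ norm.

## 2. Convex risk processes and their shape

Let $\nu$ be a probability measure or a Lévy measure, with right endpoint $x^*\le\infty$, and put $\ell(x)=-\ln\nu((x,\infty))$. We say that $\nu$ has a *regular upper tail* if the following holds for some $a<x^*$, with $a>0$ in the case of a Lévy measure. The function $\ell$ is $C^2$ with $\ell'>0$ on $[a,x^*)$, it tends to infinity as $x\uparrow x^*$, and
$$
\limsup_{x\uparrow x^*}\frac{\ell(x)\ell''(x)}{\ell'(x)^3}<\infty. \tag{2.1}
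$$
This places no restriction on $\nu$ below $a$.

Condition (2.1) holds if the hazard rate $\ell'$ is eventually nonincreasing. It also holds if $\nu$ eventually has density $cx^pe^{-\beta x^r}$ with $p\in\mathbb R$, $\beta>0$ and $r\ge1$, since the ratio is then $O(x^{1-r})$. The gamma, inverse Gaussian, tempered stable, normal, uniform and beta tails are all regular. So are the standard convolution equivalent tails $cx^{-p}e^{-\alpha x}$.

We call a law *smooth* if it is the law of $\phi(g)$, where $g$ is a standard Gaussian vector and $\phi$ is $C^2$ with bounded Hessian. Examples are the normal, uniform, exponential and Erlang laws.

We consider two models.

*The discrete model.* The variables $\xi_1,\xi_2,\dots$ are independent with finite variance, and only finitely many distinct laws occur among them. Each of these laws is smooth or has a regular upper tail. An *affine functional* is a variable $\sum_if(i)\xi_i-c$, where $c\in\mathbb R$, $\sum|f(i)|<\infty$, $|f|\le1$, and $f(i)\ge0$ unless the law of $\xi_i$ is smooth.

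*The Lévy model.* The process $X=\{X_s:s\in\mathbb R\}$ is a Lévy process with $EX_1^2<\infty$, whose Lévy measure has a regular upper tail. An *affine functional* is a variable $\int f\,dX-c$, where $c\in\mathbb R$, $f\in L^1(\mathbb R)$ and $0\le f\le1$.

In either model, a *convex functional* is an a.s. finite supremum of countably many affine functionals. A *convex risk process* is a countable family $\{R_t:t\in\mathbb T\}$ of convex functionals with $M=\sup_tR_t<\infty$ a.s. For a càdlàg process we take $\mathbb T$ to be the nonnegative rationals.

Every convex function of $\xi_1,\dots,\xi_n$ which is nondecreasing and 1-Lipschitz in each variable is a convex functional. Further examples are
$$
\int_0^tk(t,s)\,dX_s-p(t),\qquad X_t-\inf_{0\le s\le t}X_s,\qquad \ln\int_0^te^{X_s}ds,
$$
where $0\le k\le1$ and $p$ is arbitrary. The first allows for delay, discounting and time dependent exposure. Maxima over several such lines of business, and last passage times on arbitrary graphs, are also included.

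For $\theta>0$, the *shape* of the path is
$$
\zeta^\theta=\big(e^{\theta(R_t-M)}\big)_{t\in\mathbb T}\in[0,1]^{\mathbb T}.
$$
It records the whole path as seen from its maximum.

Let $\mathcal T_0$ be the set of continuous functions $G:[0,\infty)\times[0,1]^{\mathbb T}\to[0,1]$ which depend on finitely many coordinates and satisfy
$$
|G(x,z)-G(x,z')|\le\sup_t|z_t-z'_t|.
$$
Let $\mathcal T$ be the smallest class containing $\mathcal T_0$ which is closed under pointwise limits of sequences. With $\mathbf e$ a standard exponential variable independent of everything else, define
$$
D_\theta(u)=\sup_{G\in\mathcal T}\Big|E^{(u)}G\big(\theta(M-u),\zeta^\theta\big)-E^{(u)}G\big(\mathbf e,\zeta^\theta\big)\Big|.
$$
By bounded convergence, the supremum may be taken over $\mathcal T_0$. The class $\mathcal T$ contains $1_B(x)$ for every Borel set $B$. Hence $D_\theta(u)$ bounds the total variation distance between the $P^{(u)}$-law of $\theta(M-u)$ and the law of $\mathbf e$.

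## 3. Statement of results and outline of the approach

**Theorem 3.1.** *If a convex risk process satisfies (1.5), then $D_\alpha(u)\to0$ as $u\to\infty$. In particular, (1.3) holds, and under $P^{(u)}$ the maximal deficit $M-u$ converges in total variation to the exponential law with parameter $\alpha$.*

*More generally, suppose only that $\alpha:=\liminf_{u\to\infty}(-u^{-1}\ln\psi(u))$ lies in $(0,\infty)$. Then $D_\alpha(u)\to0$ along every sequence attaining this lower limit.*

This is a consequence of an inequality at a single level. If $Ee^{\theta M}<\infty$ and $\psi(u)>0$, set
$$
I=\theta u-\ln Ee^{\theta M},\qquad \Delta=-\ln\psi(u)-I. \tag{3.1}
$$
Chernoff's bound is $\psi(u)\le e^{-I}$, and $\Delta\ge0$ is the error in its exponent.

**Theorem 3.2.** *Fix $\lambda>0$. There is a constant $C$, depending only on $\lambda$ and on the laws of the $\xi_i$ or of $X$, with the following property. For every convex risk process, every $\theta\in(0,\lambda]$ with $Ee^{\theta M}<\infty$, and every $u$ with $\psi(u)>0$ and $I>0$,*
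$$
D_\theta(u)\le C\sqrt{\frac{1+\Delta}{I}}. \tag{3.2}
$$

The square root cannot be improved; see Section 8.

The next result allows an arbitrary random premium income.

**Theorem 3.3.** *Let $\xi_i\ge0$ be independent, with finitely many distinct laws, each having a regular upper tail. Let $\mathcal A$ be a family of finite sets of indices with $\sum_{A\in\mathcal A}r^{|A|}<\infty$ for all $r\in(0,1)$. Let $\{T_A\}$ be nonnegative random variables, independent of $\{\xi_i\}$, with any joint law. Then the conclusions of Theorem 3.1 hold, under the same assumptions on $\psi$, for*
$$
R_A=\sum_{i\in A}\xi_i-T_A,\qquad A\in\mathcal A.
$$

For the collective risk model, take the sets $A=\{1,\dots,n\}$ and let $T_A$ be the premium received before the $n$th claim. The arrival process need not be stationary or mixing. The theorem also covers the stationary sojourn time in any finite series of single server queues with a general arrival stream. There $\mathcal A$ consists of the staircase paths through the array of service times, and the number of such paths of size $n$ grows polynomially.

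**Theorem 3.4.** *Let $R$ be a discrete time or càdlàg process with $D_\alpha(u)\to0$, as in Theorem 3.1 or 3.3. Then every sequence $u\to\infty$ has a subsequence along which the $P^{(u)}$-law of $(U_u,O_u)$ converges weakly on $[0,\infty]\times[0,\infty)$. Every limit has the form (1.4), where $c_0,c_\infty\ge0$ and $\Lambda$ is a measure on $(0,\infty)$ with*
$$
c_0+\int(e^{\alpha z}-1)\,\Lambda(dz)+c_\infty=1.
$$

We do not assert that $(c_0,\Lambda,c_\infty)$ is the same for all subsequences. This cannot be expected without time homogeneity. For instance, a Gaussian random walk may be monitored at different frequencies over successive long periods.

For the proofs it is convenient to absorb $\theta$ into the process. Let $\{N_t\}$ be any countable family of real random variables, and put $N=\sup_tN_t$. We call the family *$C$-regular* if $Ee^N<\infty$ and (3.2) holds with $R_t=N_t$ and $\theta=1$, for every $u$ with $P(N>u)>0$ and $I>0$. We call a function $n:\mathbb R^d\to\mathbb R$ *$b$-semiconvex* if $n(x)+b|x|^2/2$ is convex.

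**Theorem 3.5.** *Let $g$ be a standard Gaussian vector in $\mathbb R^d$, and let $N_t=n_t(g)$ for finitely many $b$-semiconvex functions $n_t$, where $b\ge0$. If $Ee^N<\infty$, then $\{N_t\}$ is $9\sqrt{1+b}$-regular.*

The proof constructs a random direction along which all the nearly maximal $N_t$ increase at the same rate, while the logarithm of the probability density decreases at that rate. This gives exponential height independent of shape.

To apply the result, we condition on everything except the sizes of the large claims. By (2.1), these sizes are semiconvex functions of Gaussian vectors. The difficulty is that ruin might be caused almost entirely by the variables on which we have conditioned. Convexity rules this out: a monotone convex functional which is sensitive to a claim when it is small must remain so when it is large.

## 4. Proof of Theorem 3.5

We begin with an approximation lemma.

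**Lemma 4.1.** *(i) A countable family $\{N_t\}$ with $Ee^N<\infty$ is $C$-regular if each of its finite subfamilies, with $N$ adjoined, is $C$-regular.*

*(ii) Let $\{N^k_t\}$, $k\ge1$, be $C$-regular families with a common finite index set. If $N_t^k\to N_t$ in probability and $\limsup_kEe^{N^k}\le Ee^N<\infty$, then $\{N_t\}$ is $C$-regular.*

*Proof.* Part (i) holds because it suffices to consider $G\in\mathcal T_0$. In (ii), Fatou's lemma gives $Ee^{N^k}\to Ee^N$. For fixed $G\in\mathcal T_0$, the inequality therefore passes to the limit whenever $P(N=u)=0$. Both of its sides are right continuous in $u$, so it holds at the remaining levels too. ∎

*Proof of Theorem 3.5.* We may take $b>0$, since the case $b=0$ follows on letting $b\downarrow0$. Each $n_t$ is then the supremum of a sequence of quadratics with Hessian $-b\,\mathrm{Id}$. The maximum of the first $k$ of these and the constant $-k$ is bounded, Lipschitz and $b$-semiconvex. For these approximations, $e^{N^k}\le e^N+e^{-k}$. By Lemma 4.1, we may thus assume that each $n_t$ is bounded and Lipschitz.

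Subtracting a constant, we also assume $Ee^N=1$. Then
$$
I=u>0,\qquad P(N>u)=e^{-u-\Delta}.
$$
Write $n=\max_tn_t$ and $\zeta_t=e^{N_t-N}$.

*The perturbation.* Take $g=B_1$, where $B$ is a standard Brownian motion in $\mathbb R^d$. Let $F(s,x)=Ee^{n(x+B_1-B_s)}$ and $v_s=\nabla_x\ln F(s,B_s)$ for $s<1$. Since $n$ is Lipschitz, $v$ is bounded. Itô's formula gives
$$
N=\int_0^1v_s\cdot dB_s-\frac12\int_0^1|v_s|^2ds.
$$
Under $dP^*=e^NdP$, the process $B_s-\int_0^sv_r\,dr$ is a Brownian motion. Let $\sigma=1\wedge\inf\{s:\int_0^s|v_r|^2dr=u\}$, and define
$$
h=\int_0^\sigma v_s\,ds,\qquad S=\int_0^\sigma v_s\cdot dB_s,\qquad Q=\int_0^\sigma|v_s|^2ds,\qquad W=S-Q.
$$
Then $|h|^2\le Q\le u$. Under $P^*$, $W$ is the terminal value of a continuous martingale with quadratic variation at most $u$. Thus
$$
E^*e^{\delta|W|}\le2e^{u\delta^2/2},\qquad\delta>0. \tag{4.1}
$$

On $\{N>u\}$ we have $|S-u|\le|W|$. This is clear if $Q=u$. If $Q<u$, then $\sigma=1$, so $S=N+Q/2>u>Q$, and the inequality again follows.

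By Girsanov's theorem, for $\delta\in\mathbb R$ and bounded Borel $\Phi$,
$$
E\big[\Phi(B_1+\delta h)\,e^{-\delta S-\delta^2Q/2}\big]=E\Phi(B_1). \tag{4.2}
$$
Set $V_t=\nabla n_t(B_1)\cdot h$, which exists a.s. Semiconvexity gives
$$
n(B_1+\delta h)\ge\max_t(N_t+\delta V_t)-b\delta^2u/2.
$$
Taking $\Phi=e^n$ in (4.2), we obtain
$$
E^*\max_t\zeta_te^{\delta(V_t-S)}\le e^{(1+b)u\delta^2/2},\qquad\delta\in\mathbb R. \tag{4.3}
$$
Let $Y=\max_t\zeta_t|V_t-S|$. For $0\le z\le1$ we have $e^{zx}\le1+ze^x$. Applying (4.3) with both signs of $\delta$ therefore yields
$$
E^*e^{\delta Y}\le3e^{(1+b)u\delta^2/2},\qquad\delta>0. \tag{4.4}
$$

The density of $P^{(u)}$ with respect to $P^*$ is $e^{u+\Delta-N}1_{\{N>u\}}$, which is at most $e^\Delta$. By (4.4) and Jensen's inequality,
$$
\delta E^{(u)}Y\le\Delta+\ln3+(1+b)u\delta^2/2.
$$
By (4.1), the same bound holds for $|W|$. Optimizing over $\delta$ gives
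$$
\max\big(E^{(u)}Y,\;E^{(u)}|S-u|\big)\le\sqrt{2(1+b)u(\Delta+\ln3)}. \tag{4.5}
$$

*Stein's equation.* Let $G\in\mathcal T_0$. We extend $G$ by projecting each coordinate onto its domain, and then mollify. In this way we may assume that $G$ is smooth with bounded derivatives and that $\sum_t|\partial_{z_t}G|\le1$. Put
$$
\bar G(x,z)=G(x,z)-EG(\mathbf e,z),\qquad \chi(x,z)=EG(\mathbf e,z)-EG(x^++\mathbf e,z).
$$
Then $\chi=0$ for $x\le0$. For $x>0$ we have $\partial_x\chi=G(x,z)-EG(x+\mathbf e,z)$, and hence
$$
\partial_x\chi-\chi=\bar G,\qquad|\partial_x\chi|\le1,\qquad\sum_t|\partial_{z_t}\chi|\le2. \tag{4.6}
$$

The function $\Phi=\chi\big(n-u,(e^{n_t-n})_t\big)$ is bounded and Lipschitz on $\mathbb R^d$. Also, $h$ is bounded and $S$ has all exponential moments. We may therefore differentiate (4.2) at $\delta=0$, to get
$$
E\big[\nabla\Phi(B_1)\cdot h-S\,\Phi(B_1)\big]=0. \tag{4.7}
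$$
On $\{n\le u\}$ we have $\Phi=0$, and so $\nabla\Phi=0$ a.e. there. Thus (4.7) also holds with $E^{(u)}$ in place of $E$.

Let $V=\nabla n(B_1)\cdot h$. Almost surely $V=V_t$ for every maximizing $t$, so $|V-S|\le Y$. It follows that $\zeta_t|V_t-V|\le2Y$ for all $t$. On $\{N>u\}$,
$$
\nabla\Phi(B_1)\cdot h=V\,\partial_x\chi+\sum_t\zeta_t(V_t-V)\,\partial_{z_t}\chi,
$$
which differs from $S\,\partial_x\chi$ by at most $5Y$. From (4.6) and (4.7),
$$
\big|E^{(u)}[S\,\bar G(N-u,\zeta)]\big|\le5E^{(u)}Y.
$$
Since $|\bar G|\le1$, (4.5) now gives
$$
u\,\big|E^{(u)}\bar G(N-u,\zeta)\big|\le6\sqrt{2(1+b)u(\Delta+\ln3)}\le9\sqrt{(1+b)u(1+\Delta)}.
$$
Dividing by $u=I$ completes the proof. ∎

## 5. Conditioning on the small claims

The first result shows when regularity survives averaging over additional information.

**Proposition 5.1.** *Let $\{N_t\}$ be a countable family with $Ee^N<\infty$, which is a.s. $C_0$-regular under its conditional law given a $\sigma$-field $\mathcal G$. Suppose that for some $q>2$ and $K\ge1$,*
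$$
\big\|E(e^{N/2}\mid\mathcal G)\big\|_q\le K\,\|e^{N/2}\|_2. \tag{5.1}
$$
*Then, whenever $P(N>u)>0$ and $I>0$,*
$$
D_1(u)\le C\sqrt{\frac{1+\Delta+\ln K}{I}},
$$
*where $C$ depends only on $C_0$ and $q$.*

*Proof.* Normalize so that $Ee^N=1$ and $I=u$. Set
$$
\eta=\frac{1+\Delta+\ln K}{u},\qquad c=\frac{q-2}{8(q-1)}.
$$
Since $D_1\le1$, we may assume $\eta\le(q-2)/(8q)$. Let
$$
p=P(N>u\mid\mathcal G),\qquad I'=u-\ln E(e^N\mid\mathcal G),\qquad\Delta'=-\ln p-I'\ge0.
$$
On $\mathcal G$, the density of $P^{(u)}$ is $pe^{u+\Delta}$. Hence $E^{(u)}e^{\Delta'}\le e^\Delta$. It follows that
$$
E^{(u)}\Delta'\le\Delta,\qquad P^{(u)}(\Delta'>cu)\le\eta/c. \tag{5.2}
$$

Next, $p\le e^{-u/2}E(e^{N/2}\mid\mathcal G)$. By (5.1),
$$
E^{(u)}p^{q-1}=e^{u+\Delta}Ep^q\le K^qe^{\Delta-(q-2)u/2}.
$$
Markov's inequality then gives
$$
P^{(u)}(p>e^{-2cu})\le K^qe^{\Delta-(q-2)u/4}\le e^{-(q-2)u/8}\le\frac{8\eta}{q-2}. \tag{5.3}
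$$

Outside the events in (5.2) and (5.3), we have $I'\ge cu$. There, for $G\in\mathcal T_0$, conditional regularity gives
$$
\big|E^{(u)}\big(\bar G(N-u,\zeta)\mid\mathcal G\big)\big|\le C_0\sqrt{(1+\Delta')/(cu)}.
$$
On those events the left-hand side is at most one. Taking $P^{(u)}$-expectations and using (5.2), we obtain
$$
D_1(u)\le C_0\sqrt{\eta/c}+\eta/c+8\eta/(q-2)\le C\sqrt\eta.\qquad∎
$$

The next lemma supplies the conditional Gaussian structure.

**Lemma 5.1.** *Suppose $\nu$ has a regular upper tail, and let $\mu$ be its normalized restriction to $(a,\infty)$. Then $\mu$ is the law of $\phi(g)$, where $g$ is standard Gaussian in $\mathbb R^2$ and $\phi$ is $b$-semiconvex for some $b<\infty$.*

*Proof.* Let $k(s)=\ell^{-1}(\ell(a)+s)$ and $\phi(y)=k(|y|^2/2)$. Since $|g|^2/2$ is standard exponential, $\phi(g)$ has law $\mu$. With $s=|y|^2/2$ and $x=k(s)$, the Hessian of $\phi$ is $k'(s)\mathrm{Id}+k''(s)yy^{\mathsf T}$. Its eigenvalues are at least
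$$
\min(0,2sk''(s))=-\frac{2(\ell(x)-\ell(a))\,\ell''(x)^+}{\ell'(x)^3}.
$$
By continuity and (2.1), this is bounded below on $[a,x^*)$. ∎

We now turn to (5.1). For the Lévy model, it is essential that the exponent in the next lemma does not depend on $\pi$.

**Lemma 5.2.** *Fix $a\ge0$, constants $\kappa,\lambda>0$, and a nondegenerate law $\mu$ on $(a,\infty)$ with finite mean $m$. There is $q>2$, depending only on these, with the following property.*

*Suppose that $P(\xi>a)=\pi>0$, that the law of $\xi$ given $\xi>a$ is $\mu$, and that*
$$
E(\xi^2;\xi\le a)\le\kappa\pi. \tag{5.4}
$$
*Let $\mathcal G=\sigma(\xi\wedge a,1_{\{\xi>a\}})$. Then for every convex, nondecreasing, $\lambda$-Lipschitz function $n$,*
$$
\big\|E(e^{n(\xi)/2}\mid\mathcal G)\big\|_q\le\|e^{n(\xi)/2}\|_2.
$$

*Proof.* We may assume that $n(0)=0$ and that the right-hand side is finite. Write
$$
\varphi=e^{n/2},\qquad Z=E(\varphi(\xi)\mid\mathcal G),\qquad 1+\delta=\int\varphi\,d\mu.
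$$
Then $\delta\ge0$. Also, $Z=\varphi(\xi)$ on $\{\xi\le a\}$, and $Z=1+\delta$ otherwise.

We first bound $Z/EZ$. Let $\beta=\sup\{s\ge0:\int e^{sx}\mu(dx)<\infty\}$. Since $\int e^n\,d\mu<\infty$, the limiting slope of $n$ at infinity is at most $\lambda\wedge\beta$. Hence
$$
Z\le1+\delta\le\int e^{(\lambda\wedge\beta)x/2}\mu(dx)<\infty.
$$
By Jensen's inequality and (5.4), $EZ\ge\varphi(E\xi)\ge e^{-\lambda\sqrt\kappa/2}$. Thus $Z/EZ\le K_1$, where $K_1\ge1$ depends only on the fixed data.

For $0\le z\le K_1$ and $q\ge2$, Taylor's formula gives
$$
z^q\le1+q(z-1)+\tfrac12q(q-1)K_1^{q-2}(z-1)^2.
$$
Apply this with $z=Z/EZ$, take expectations, and use $(1+y)^{2/q}\le1+2y/q$. The result is
$$
\|Z\|_q^2\le(EZ)^2+(q-1)K_1^{q-2}\operatorname{Var}Z. \tag{5.5}
$$

By Jensen's inequality, $\varphi(m)-1\le\delta$. Since $\varphi$ is convex and nondecreasing with $\varphi(0)=1$,
$$
|\varphi(x)-1|\le\delta|x|/m\qquad\text{for }x\le m.
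$$
As $a<m$, this gives both
$$
\operatorname{Var}Z\le E(Z-1)^2\le\pi\delta^2(1+\kappa/m^2)
$$
and
$$
E(\varphi(\xi)-Z)^2\ge\pi\delta^2\int_{x<m}(1-x/m)^2\mu(dx).
$$
The last integral is positive because $\mu$ is nondegenerate. Consequently, for some $c>0$ depending only on the fixed data,
$$
\|\varphi(\xi)\|_2^2\ge(EZ)^2+(1+c)\operatorname{Var}Z.
$$
In view of (5.5), it suffices to choose $q>2$ with $(q-1)K_1^{q-2}\le1+c$. ∎

**Proposition 5.2.** *Let $\xi_1,\dots,\xi_k$ be independent. Suppose each is of one of two types:*

*(a) $\xi_i=\phi_i(g_i)$ in law, where $g_i$ is a standard Gaussian vector and $\|\nabla^2\phi_i\|\le b$;*

*(b) $\xi_i$ is as in Lemma 5.2, with $(a,\kappa,\mu)$ taken from a fixed finite list, and $\mu$ is the law of a $b$-semiconvex function of a standard Gaussian vector.*

*Let each of finitely many $N_t$ be a maximum of finitely many affine functions of the $\xi_i$. Assume that the coefficients lie in $[-\lambda,\lambda]$ for type (a), and in $[0,\lambda]$ for type (b). If $Ee^N<\infty$, then $\{N_t\}$ is $C$-regular, where $C$ depends only on $b$, $\lambda$ and the list.*

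*Proof.* Let $\mathcal G_i$ be trivial for type (a), and as in Lemma 5.2 for type (b). Let $\mathcal G=\bigvee_i\mathcal G_i$. Given $\mathcal G$, the variables which remain random are independent. Each has either its original law, for type (a), or the law $\mu$, for type (b). Hence the $N_t$ are conditionally distributed as $\lambda b$-semiconvex functions of one Gaussian vector. By Theorem 3.5, they are conditionally $9\sqrt{1+\lambda b}$-regular.

It remains to prove (5.1) with $K=1$. Let $q$ be the smallest of the exponents given by Lemma 5.2, and let $E_i$ denote conditional expectation given $\mathcal G_i$, acting on the $i$th coordinate.

Consider positive functions $\varphi$ for which $2\ln\varphi$ is convex, $\lambda$-Lipschitz in each coordinate, and nondecreasing in the coordinates of type (b). This class contains $e^{N/2}$. It is preserved when a coordinate is fixed. By Hölder's inequality, it is also preserved when a coordinate is integrated out and the integral is finite.

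We claim that $\|E_1\cdots E_k\varphi\|_q\le\|\varphi\|_2$ on this class. For $k=1$ this is Lemma 5.2, or the Cauchy–Schwarz inequality for type (a). For the inductive step, we use in turn the induction hypothesis, Minkowski's integral inequality and the case $k=1$:
$$
\|E_1\cdots E_k\varphi\|_q\le\Big\|\,\|E_k\varphi\|_{L^2(\xi_1,\dots,\xi_{k-1})}\Big\|_{L^q(\xi_k)}\le\Big\|\,\|E_k\varphi\|_{L^q(\xi_k)}\Big\|_{L^2(\xi_1,\dots,\xi_{k-1})}\le\|\varphi\|_2.
$$
The result now follows from Proposition 5.1. ∎

## 6. Proofs in the discrete and Lévy models

*Proof of Theorem 3.2.* We must show that $N_t=\theta R_t$ is $C$-regular. Since $M$ is itself a convex functional, Lemma 4.1(i) allows us to take $\mathbb T$ finite. By Lemma 4.1(ii) and monotone approximation, we may also assume that each $R_t$ is a maximum of finitely many affine functionals.

We will twice replace each of these affine functionals by its conditional expectation given a $\sigma$-field. By Jensen's inequality, this does not increase $Ee^N$.

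*The discrete model.* Condition on $\xi_1,\dots,\xi_k$ and let $k\to\infty$. By Lemma 4.1(ii), we may assume that only finitely many variables appear. Translate those which are not smooth so that $a=0$. Condition (5.4) holds for some $\kappa$, because there are finitely many laws and each has finite variance. Lemma 5.1 and Proposition 5.2 give the result.

*The Lévy model.* Write $X=Y+Y'$, where $Y'$ is the compound Poisson process of jumps exceeding $a$. Let $\rho$ be its rate, $\mu$ its jump law, and $m$ the mean of $\mu$. A change of drift can be absorbed into the constants $c$, so we take $EY_1=0$.

Condition on the increments of $X$ over the dyadic intervals of length $2^{-j}$ in $[-j,j]$. By exchangeability of increments and $L^2$ approximation, the conditional expectation of $\int f\,dX$ is $\int f_j\,dX$ plus a constant. Here $f_j$ is the average of $f$ on each interval, and is zero outside $[-j,j]$. As $j\to\infty$, these conditional expectations converge in $L^2$ to $\int f\,dX$. By Lemma 4.1(ii), we may thus assume that all the $f$ are dyadic step functions supported in a fixed $[-j,j]$.

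Now divide $[-j,j]$ into finer dyadic cells of length $\varepsilon$. Let $x_i$, $y_i$ and $y_i'$ be the increments of $X$, $Y$ and $Y'$ over the $i$th cell. If $Y'$ jumps in that cell, let $\xi_i$ be the size of its first jump there. Otherwise let $\xi_i=y_i\wedge a$.

The $\xi_i$ are i.i.d. They exceed $a$ with probability $\pi=1-e^{-\rho\varepsilon}$, and then have law $\mu$. Moreover,
$$
E(\xi_i^2;\xi_i\le a)\le\varepsilon EY_1^2\le\kappa\pi,\qquad\text{where }\kappa=\frac{1+EY_1^2}{1-e^{-\rho}}.
$$
Let $N_t^\varepsilon$ be obtained from $N_t$ by replacing each $x_i$ with $\xi_i$. By Lemma 5.1 and Proposition 5.2, $\{N_t^\varepsilon\}$ is $C$-regular, with $C$ depending only on $\lambda$ and the law of $X$.

We check the two hypotheses of Lemma 4.1(ii). Let $\xi_i'=y_i'$ if $Y'$ jumps in the $i$th cell, and $\xi_i'=y_i$ otherwise. Then $\xi_i\le\xi_i'$. Also, $\xi_i'$ is the conditional expectation of $x_i$ given $Y'$ and the increments of $Y$ over the cells where $Y'$ does not jump. Monotonicity and Jensen's inequality therefore give $Ee^{N^\varepsilon}\le Ee^N$.

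Next,
$$
E|x_i-\xi_i|\le\pi E|Y_\varepsilon|+m(\rho\varepsilon-\pi)+E(Y_\varepsilon-a)^+.
$$
The first two terms are $o(\varepsilon)$. For the third, use
$$
(y-a)^+\le\big((y-a)^+\wedge k\big)+y^2/k,\qquad k>0.
$$
For a bounded continuous function $w$ vanishing near zero, $\varepsilon^{-1}Ew(Y_\varepsilon)$ tends to the integral of $w$ against the Lévy measure of $Y$ [21, Corollary 8.9]. Since $Y$ has no jumps exceeding $a$,
$$
\limsup_{\varepsilon\to0}\varepsilon^{-1}E(Y_\varepsilon-a)^+\le EY_1^2/k
$$
for every $k$. Hence $\sum_iE|x_i-\xi_i|\to0$, and so $N_t^\varepsilon\to N_t$ in probability. ∎

*Proof of Theorem 3.1.* Let $0<\theta<\alpha$. If $G\in\mathcal T_0$, then so is $(\theta/\alpha)G(\alpha x/\theta,z^{\alpha/\theta})$. The laws of $\mathbf e$ and $\alpha\mathbf e/\theta$ are within $1-\theta/\alpha$ in total variation. Hence
$$
D_\alpha(u)\le(\alpha/\theta)D_\theta(u)+1-\theta/\alpha. \tag{6.1}
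$$

By the definition of $\alpha$, we have $Ee^{\theta M}<\infty$. Along a sequence attaining the lower limit,
$$
I\sim\theta u,\qquad\Delta\sim(\alpha-\theta)u.
$$
Theorem 3.2 with $\lambda=\alpha$ gives
$$
\limsup D_\theta(u)\le C\sqrt{(\alpha-\theta)/\theta}, \tag{6.2}
$$
where $C$ does not depend on $\theta$. Letting $\theta\uparrow\alpha$ in (6.1) shows that $D_\alpha(u)\to0$.

Under (1.5), this proves (1.3) for $x\ge0$. The case $x<0$ follows by applying that result at level $u+x$. ∎

**Remark 6.1.** Suppose $\ln\psi(u)=-\alpha u+O(\ln u)$. With $\theta=\alpha-1/u$ we have $\ln Ee^{\theta M}=O(\ln u)$, and so $\Delta=O(\ln u)$. The same proof gives $D_\alpha(u)=O(\sqrt{\ln u/u})$.

## 7. The case of arbitrary arrivals

*Proof of Theorem 3.3.* Discard any $\xi_i$ whose index belongs to no $A\in\mathcal A$, and put $m_i(\theta)=Ee^{\theta\xi_i}$. For $0<\theta<\alpha$,
$$
Ee^{-\theta T_A}\prod_{i\in A}m_i(\theta)=Ee^{\theta R_A}\le Ee^{\theta M}<\infty. \tag{7.1}
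$$
In particular, each $m_i(\theta)$ is finite.

Let $\mathcal G$ be generated by all the $T_A$, $\xi_i\wedge a_i$ and $1_{\{\xi_i>a_i\}}$, where $a_i$ is the threshold for the law of $\xi_i$. By Lemma 5.1, Theorem 3.5 and Lemma 4.1, the family $\{\theta R_A\}$ is conditionally $C_0$-regular given $\mathcal G$, with $C_0$ independent of $\theta<\alpha$.

Let $Z_i=E(e^{\alpha\xi_i/2}\mid\mathcal G)$. These variables are bounded and independent, and they are independent of $\{T_A\}$. The law of $\xi_i$ given $\xi_i>a_i$ is nondegenerate, so
$$
EZ_i^2<m_i(\alpha)\le\infty.
$$
There are only finitely many laws, and $m_i(\theta)\uparrow m_i(\alpha)$ as $\theta\uparrow\alpha$. We can therefore choose $q>2$, $r\in(0,1)$ and $\theta_0\in(0,\alpha)$ such that
$$
EZ_i^q\le r^qm_i(\theta)\qquad\text{for all }i\text{ and all }\theta\in[\theta_0,\alpha).
$$
For such $\theta$, since $\xi_i\ge0$ and $T_A\ge0$, (7.1) gives
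$$
\big\|E(e^{\theta R_A/2}\mid\mathcal G)\big\|_q^q\le Ee^{-\theta T_A}\prod_{i\in A}EZ_i^q\le r^{q|A|}Ee^{\theta M}.
$$
Summing the norms over $A$,
$$
\big\|E(e^{\theta M/2}\mid\mathcal G)\big\|_q\le(Ee^{\theta M})^{1/q}\sum_Ar^{|A|}<\infty.
$$

Thus (5.1) holds with a fixed $q$, and with a constant $K$ which depends on $\theta$ but not on $u$. Proposition 5.1 yields (6.2), again with $C$ independent of $\theta$. The proof is completed by (6.1), as before. ∎

## 8. Proof of Theorem 3.4 and related results

*Proof of Theorem 3.4.* For $z\in[0,1]^{\mathbb T}$, let $\mathcal K(z)$ be the closure of
$$
\{0\}\cup\Big\{\sup_{s\le t}z_s:t\in\mathbb T\Big\}.
$$
It belongs to the space of nonempty closed subsets of $[0,1]$, which is compact in the Hausdorff metric.

If $s$ and $t$ are restricted to finite sets, the resulting map is 1-Lipschitz in $z$. Enlarging first the set for $s$, and then the set for $t$, exhibits $\mathcal K$ as an iterated pointwise limit of such maps. Hence $\varphi(x)\Theta(\mathcal K(z))$ belongs to $\mathcal T$ whenever $\varphi$ is continuous, $\Theta$ is 1-Lipschitz, and both take values in $[0,1]$.

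Put $w_u=e^{-\alpha(M-u)}$. By compactness, and because $D_\alpha(u)\to0$, every sequence has a subsequence along which
$$
\big(w_u,\mathcal K(\zeta^\alpha)\big)\Longrightarrow(w,\mathcal K_\infty)
$$
under $P^{(u)}$. Here $w$ is uniform on $(0,1)$ and independent of $\mathcal K_\infty$.

The points $g_u=w_ue^{-\alpha U_u}$ and $d_u=w_ue^{\alpha O_u}$ belong to $\mathcal K(\zeta^\alpha)$. They satisfy $g_u\le w_u\le d_u$, and no point of $\mathcal K(\zeta^\alpha)$ lies strictly between them. These properties are preserved under limits.

Almost surely, $w$ is not one of the countably many endpoints of the gaps of $\mathcal K_\infty$. The properties above then determine the limit $(g,d)$ of $(g_u,d_u)$. If $w\in\mathcal K_\infty$, then $g=d=w$. Otherwise $(g,d)$ is the gap containing $w$. Consequently,
$$
(U_u,O_u)\Longrightarrow(U,O)=\big(\alpha^{-1}\ln(w/g),\ \alpha^{-1}\ln(d/w)\big).
$$

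Given $\mathcal K_\infty$ and the gap in which it falls, $w$ is uniform on that gap. So, given $U+O=z\in(0,\infty)$, the variable $U$ has density $\alpha e^{\alpha y}/(e^{\alpha z}-1)$ on $(0,z)$. Given $U+O=\infty$, that is $g=0$, the variable $O$ is exponential with parameter $\alpha$. This is (1.4), with
$$
c_0=P(U+O=0),\qquad\Lambda(dz)=\frac{P(U+O\in dz)}{e^{\alpha z}-1},\qquad c_\infty=P(U=\infty).\qquad∎
$$

The three terms of (1.4) thus correspond to a uniform point falling in the set of records, in a gap between two records, or in the gap adjacent to zero. The last of these is the extra term which appears under (1.2).

We next give two applications in which the rough estimate is automatic.

**Example 8.1.** Let $\xi_z$, $z\in\mathbb Z^d$, be i.i.d. with finite variance and a regular upper tail. Assume that $P(\xi_0>0)>0$ and that $dEe^{\theta\xi_0}<1$ for some $\theta>0$. Let $M$ be the supremum of the total weight over all finite directed paths from the origin, with the initial site omitted.

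Stopping at the first path length at which some path has weight exceeding $u$ gives $\psi(u+v)\ge\psi(u)\psi(v)$. So the limit in (1.5) exists and is finite. A union bound gives $\alpha\ge\theta$. By Theorem 3.1, (1.3) holds in every dimension $d$.

The same reasoning applies to $R=X$ in the Lévy model, whenever $Ee^{\theta X_1}\le1$ for some $\theta>0$. It does not require either (1.1) or (1.2).

**Example 8.2.** Let the $\xi_z$ be i.i.d. and nonnegative, with finite variance and a regular upper tail. Let $L_n$ be the last passage time from $0$ to $(n,\dots,n)$ in $\mathbb Z^d$, again omitting the initial site. By superadditivity,
$$
J(x)=\lim_{n\to\infty}-n^{-1}\ln P(L_n>nx)
$$
exists and is convex and nondecreasing. Moreover, $P(L_n>ny)\le e^{-nJ(y)}$ for all $y$.

Suppose $0<J(x)<\infty$, and let $\alpha$ be any subgradient of $J$ at $x$. Then $\alpha>0$, and $L_n$ is stochastically smaller than $nx-nJ(x)/\alpha+\mathbf e/\alpha$. For $M=L_n$, $u=nx$ and $\theta<\alpha$, it follows that
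$$
I\ge(\theta/\alpha)nJ(x)-O(1),\qquad\Delta\le(1-\theta/\alpha)nJ(x)+o(n).
$$
By Theorem 3.2 and (6.1), the law of $L_n-nx$ given $L_n>nx$ converges in total variation to the exponential law with parameter $\alpha$. In particular, the subgradient is unique. Thus $J$ is continuously differentiable wherever it is positive and finite.

We finish with three remarks on the sharpness of the results.

**Remark 8.1.** Convexity cannot be omitted. Let $M=(2\mathbf e+\sin\mathbf e)/3$, an increasing 1-Lipschitz function of one exponential claim. Then $\ln\psi(u)+3u/2$ is periodic and nonconstant on $[0,\infty)$. So (1.5) holds, but (1.3) fails.

**Remark 8.2.** The nonlattice assumption of the classical theory is not enough for general convex functionals. Let the $\xi_i$ be i.i.d., uniform on $(0,1)$ with probability $1/2$ and equal to $2$ otherwise. Then
$$
R_n=\sum_{i\le n}\big((\xi_i-1)^+-2/3\big)
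$$
is monotone and convex in the claims, and satisfies (1.5). Since $M$ is lattice valued, (1.3) fails. Some condition at the upper end of the claim distribution is therefore necessary.

**Remark 8.3.** The square root in (3.2) is optimal. Let $M$ be a sum of $n$ standard normal variables, and take $u=n$ and $\theta=1-\varepsilon$. As $n\to\infty$,
$$
\frac{1+\Delta}{I}\to\frac{\varepsilon^2}{1-\varepsilon^2}.
$$
Under $P^{(u)}$, the excess $M-u$ converges to $\mathbf e$. Hence $\liminf_nD_\theta(u)\ge e^{-1}-e^{-1/(1-\varepsilon)}$, which is of order $\varepsilon$.

## References

[1] Bahadur, R. R. and Ranga Rao, R. (1960). On deviations of the sample mean. *Ann. Math. Statist.* **31** 1015–1027.

[2] Bertoin, J. and Doney, R. A. (1994). Cramér's estimate for Lévy processes. *Statist. Probab. Lett.* **21** 363–365.

[3] Bonami, A. (1970). Étude des coefficients de Fourier des fonctions de $L^p(G)$. *Ann. Inst. Fourier* **20** 335–402.

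[4] Chatterjee, S., Fulman, J. and Röllin, A. (2011). Exponential approximation by Stein's method and spectral graph theory. *ALEA* **8** 197–223.

[5] Doney, R. A. and Kyprianou, A. E. (2006). Overshoots and undershoots of Lévy processes. *Ann. Appl. Probab.* **16** 91–106.

[6] Ehrhard, A. (1983). Symétrisation dans l'espace de Gauss. *Math. Scand.* **53** 281–301.

[7] Eldan, R. and Lee, J. R. (2018). Regularization under diffusion and anticoncentration of the information content. *Duke Math. J.* **167** 969–993.

[8] Foss, S. G. On the exact asymptotics for the stationary sojourn time distribution in a tandem of queues with light-tailed service times. arXiv:0909.0725.

[9] Ganesh, A. J. (1998). Large deviations of the sojourn time for queues in series. *Ann. Oper. Res.* **79** 3–26.

[10] Glynn, P. W. and Whitt, W. (1994). Logarithmic asymptotics for steady-state tail probabilities in a single-server queue. *J. Appl. Probab.* **31A** 131–156.

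[11] Gozlan, N., Madiman, M., Roberto, C. and Samson, P.-M. Deviation inequalities for convex functions motivated by the Talagrand conjecture. arXiv:1706.08688.

[12] Griffin, P. S. (2016). Sample path behavior of a Lévy insurance risk process approaching ruin, under the Cramér–Lundberg and convolution equivalent conditions. *Ann. Appl. Probab.* **26** 360–401.

[13] Griffin, P. S., Maller, R. A. and van Schaik, K. (2012). Asymptotic distributions of the overshoot and undershoots for the Lévy insurance risk process in the Cramér and convolution equivalent cases. *Insurance Math. Econom.* **51** 382–392.

[14] Klüppelberg, C., Kyprianou, A. E. and Maller, R. A. (2004). Ruin probabilities and overshoots for general Lévy insurance risk processes. *Ann. Appl. Probab.* **14** 1766–1801.

[15] Kwapień, S. and Szulga, J. (1991). Hypercontraction methods in moment inequalities for series of independent random variables in normed spaces. *Ann. Probab.* **19** 369–379.

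[16] Lehec, J. (2016). Regularization in $L_1$ for the Ornstein–Uhlenbeck semigroup. *Ann. Fac. Sci. Toulouse Math.* **25** 191–204.

[17] Lelarge, M. Tail asymptotics for discrete event systems. arXiv:math/0701420.

[18] Lifshits, M. A. (1994). Tail probabilities of Gaussian suprema and Laplace transform. *Ann. Inst. H. Poincaré Probab. Statist.* **30** 163–179.

[19] Nourdin, I. and Peccati, G. (2009). Stein's method on Wiener chaos. *Probab. Theory Related Fields* **145** 75–118.

[20] Nyrhinen, H. (1998). Rough descriptions of ruin for a general class of surplus processes. *Adv. in Appl. Probab.* **30** 1008–1026.

[21] Sato, K. (1999). *Lévy Processes and Infinitely Divisible Distributions.* Cambridge Univ. Press.

[22] Shaposhnikov, A. Some remarks on Talagrand's convolution conjecture. arXiv:2609.11290.
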